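\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\MU}{\mathrm{MU}}
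\newcommand{\MUP}{\mathrm{MUP}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\ub}{\underline{b}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}

\title[Chain-level GRR for Floer complex bordism]{Chain-level Grothendieck--Riemann--Roch\\ for Floer complex bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a graded Liouville manifold, Blakey and Porcelli identified the complexified Floer complex bordism groups with symplectic cohomology bulk-deformed by the Chern character, and conjectured a chain-level version. We prove their conjecture. More generally, for every Liouville manifold, we show that the rationalized Floer spectrum is equivalent as a module to the bulk-deformed cochain complex, and that the two homology theories agree together with their products and BV operators. As an application we express rational Floer $K$-theory as an explicit bulk-deformation. The proof reduces the coherent Grothendieck--Riemann--Roch theorem to a cohomological index theorem for families of disconnected curves.
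\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and context}
Moduli spaces of Floer trajectories in a Liouville manifold $M$ are stably complex. They therefore lift symplectic cochains to a module $\bF^{\rm UP}$ over periodic complex bordism $\MUP$, the Thom spectrum of $\Z\times BU$. If $M$ is graded, meaning $2c_1(M)=0$, they give a module $\bF^{\rm U}$ over $\MU$. These modules are obtained from flow categories \cite{Lar,AB} through an equivalence due to Hedenlund and Oldervoll \cite{HO}.

The coefficient rings are rationally simple. Put
\[
\Q[\ub]=\Q[b_1,b_2,\ldots],\qquad \Lambda=\Q[\ub][u^{\pm1}],\qquad \deg b_k=2k,\quad \deg u=2.
\]
A class in $\pi_d\MUP$ is represented by a closed manifold $Y$, a complex virtual bundle $I$, and a stable isomorphism $TY\cong I+\R^d$. The Chern numbers
\begin{equation}\label{eq:numbers}
[Y,I]\longmapsto u^{-\rk I}\int_Y\exp\Big(\sum_{k\geq1}b_k\,\ch_k(I)\Big)
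\end{equation}
give a ring isomorphism $\pi_*\MUP\otimes\Q\cong\Lambda$. Since $\Lambda$ is a localization of a free rational $E_\infty$-algebra, this isomorphism lifts to an $E_\infty$-equivalence $\MUP\otimes\Q\simeq\Lambda$, uniquely up to homotopy. Likewise $\MU\otimes\Q\simeq\Q[\ub]$. We use these equivalences to regard rational module spectra as DG modules.

For graded $M$, Blakey and Porcelli \cite[Theorem 1.1]{BP} proved that $\pi_*\bF^{\rm U}\otimes\C$ is isomorphic, as a $\C[\ub]$-module, to symplectic cohomology bulk-deformed by
\[
\fU=\sum_{k\geq1}b_k\,\ch_{k+1}(M).
\]
Their argument compares the underlying DG modules only up to an undetermined autoequivalence, so it does not permit a change of coefficients. They leave the chain-level statement open, outline a conjectural approach to it through monoidal structures on flow categories, and point out that a computation of Floer $K$-theory depends on it \cite[Remarks 1.14 and 1.15, Section 4.7]{BP}. For cotangent bundles, Blakey \cite{Bla} has since described $\bF^{\rm U}$ as a Thom spectrum over the free loop space. In Gromov--Witten theory, the analogous use of Grothendieck--Riemann--Roch (GRR) is due to Coates and Givental \cite{CG1,CG2}.

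\subsection{Main results}
Write $SC^*_\fU$ for the bulk-deformed symplectic cochain complex and $SH^*_\fU$ for its cohomology; see Subsection \ref{sec:floer}.

\begin{thm}\label{thm:main}
Let $M$ be a Liouville manifold, with no condition on $c_1(M)$.
\begin{enumerate}
\item There is an equivalence of $\Lambda$-modules
\[
\bF^{\rm UP}\otimes\Q\simeq SC^{-*}_\fU(M;\Lambda).
\]
\item If $M$ is graded, there is an equivalence of $\Q[\ub]$-modules
\[
\bF^{\rm U}\otimes\Q\simeq SC^{-*}_\fU(M;\Q[\ub]).
\]
\item There is a $\Lambda$-linear isomorphism
\[
\pi_*\bF^{\rm UP}\otimes\Q\cong SH^{-*}_\fU(M;\Lambda)
\]
which intertwines both the pair-of-pants products and the BV operators. If $c_1(M)=0$, the same holds for $\bF^{\rm U}$ over $\Q[\ub]$.
\end{enumerate}
\end{thm}

\begin{rem}
We comment on the scope of the theorem.
\begin{enumerate}
\item Complexifying (2) and taking homology gives \cite[Theorem 1.1]{BP}; see Remark \ref{rem:morse}.
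\item The Floer spectrum and its operations are defined using smooth structures with corners on the moduli spaces. We take these as given, in the form stated in Subsection \ref{sec:floer}. The theorem holds for any choice of them.
\item We make no claim about torsion. The compatibility with the BV operator is proved only on homology.
\end{enumerate}
\end{rem}

\subsection{Applications}
An equivalence of modules can be base changed.

\begin{cor}\label{cor:K}
Let $M$ be graded, and let $R$ be an $E_\infty$-algebra over $\MU$ with $R\otimes\Q\simeq\pi_*R\otimes\Q$ as $E_\infty$-rings. Write the characteristic series of its genus as $\exp(\sum_{k\geq1}s_kx^k/k!)$. Then
\[
(\bF^{\rm U}\otimes_\MU R)\otimes\Q\simeq SC^{-*}_{\fU_R}(M;\pi_*R\otimes\Q),\qquad \fU_R=\sum_{k\geq1}s_k\,\ch_{k+1}(M).
\]
For $R=\KU$, with Bott class $\beta$ and Bernoulli numbers $B_{2j}$, the bulk class is
\[
\fU_\KU=\frac{\beta}{2}\,\ch_2(M)-\sum_{j\geq1}\frac{B_{2j}}{2j}\,\beta^{2j}\,\ch_{2j+1}(M).
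\]
\end{cor}

A description of Floer $K$-theory through the Todd class was anticipated in \cite[Remark 1.15]{BP}. The class that actually appears is the additive class attached to an antiderivative of the logarithm of the Todd series. For example, if $TM$ is stably a complexification, only $\ch_2(M)$ contributes. Thus the rational Floer $K$-theory of $T^*Q$ is undeformed whenever $p_1(Q)$ is torsion, whatever the higher Pontryagin classes are.

\subsection{Methods}
We work with a \emph{gluing system}: a collection of manifolds with corners, each of whose faces is a product of members of the collection. A cochain on it is \emph{additive} if its restriction to such a product is the sum of the cochains on the factors. Our main technical result is the following; the terms are defined in Sections \ref{sec:systems} and \ref{sec:curves}.

\begin{thm}\label{thm:tech}
Let $\pi:\cC\to\cX$ be a universal curve over a gluing system, with vertical tangent bundle $T^v$. Let $I$ be an index bundle of a Cauchy--Riemann datum $(E,D)$ on $\cC$. Then the additive cocycles
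\[
\ch(I)\qquad\text{and}\qquad \pi_!\big((\ch(E)-\rk E)\,\Td(T^v)\big)
\]
differ by the differential of an additive cochain, and their common class is rational.
\end{thm}

Applied to all GRR flow simplices at once, it proves the conjecture of \cite[Section 4.7]{BP}, without the finiteness restriction made there.

\begin{cor}\label{cor:conj}
The two functors
\[
\ch\circ\ind,\ \ {\textstyle\int}\ch(E):\ \mathrm{Flow}^{\rm GRR}\longrightarrow N^{\rm dg}(\mathrm{Mod}_{\C[\ub]})
\]
constructed in \cite[Sections 3.6, 4.3 and 4.4]{BP} are naturally equivalent.
\end{cor}

An additive cocycle can be exact on each moduli space without having an additive primitive. We show that it does have one if it is exact on every family of \emph{finite collections} of points of the moduli spaces, where a broken curve is identified with the collection of its components (Proposition \ref{prop:detect}). Over such a family the curves form a non-proper submersion, and it remains to prove an ordinary cohomological index theorem for it (Proposition \ref{prop:index}). No monoidal structure on flow categories is needed.

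\section{Gluing systems}\label{sec:systems}

\subsection{Definition}
A \emph{manifold with faces} is a smooth manifold with corners in which each point of codimension $c$ lies on $c$ distinct connected boundary hypersurfaces. A \emph{face} is the closure of a connected stratum. Two faces meet in a disjoint union of faces, so a nonempty connected subset lies in a unique smallest face.

\begin{defin}
A \emph{gluing system} $\cX$ is a set of compact connected manifolds with faces $X_\alpha$, its \emph{members}, together with a diffeomorphism
\[
F\cong\prod_{i\in S_F}X_{\alpha_i}
\]
from each face of each member to a nonempty finite product of members. For $F=X_\alpha$ this is the identity. If $F'=\prod_iF_i'$ is a face of $F$, its decomposition is obtained by decomposing each $F'_i$. The resulting bijections $S_{F'}\cong\coprod_iS_{F'_i}$ are part of the data and are associative.
\end{defin}

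\begin{example}\label{ex:flow}
A flow $n$-simplex $\bX$ \cite{AB} has object sets $\mathcal P_0,\ldots,\mathcal P_n$ and compact manifolds with faces $\bX_{xy}$. The boundary of $\bX_{xy}$ consists of the products $\bX_{xz}\times\bX_{zy}$ and of the corresponding spaces for faces of the simplex. For each $x$, only finitely many $\bX_{xy}$ are nonempty. Any set of flow simplices closed under face maps gives a gluing system, with one member for each component of $\bX_{xy}$, where $x$ lies in the first object set of $\bX$ and $y$ in the last. After enlarging the universe, we may take all flow simplices with a given kind of structure.
\end{example}

\subsection{de Rham theory}
Call a smooth simplex $\sigma:\Delta^m\to X_\alpha$ \emph{prime} if it lies in no proper face. Any smooth simplex lies in a smallest face $F$, and its components $(\sigma_i)_{i\in S_F}$ are prime. We call them its \emph{prime factors}.

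Let $\cF_m$ be the free commutative monoid on the prime $m$-simplices of all members. A simplicial operator $\phi$ acts by sending $\sigma$ to the sum of the prime factors of $\sigma\circ\phi$. This makes $\cF$ a simplicial commutative monoid; let $\cF^{\rm gp}$ be its levelwise group completion. Taking prime factors maps the smooth singular complex of each member to $\cF$, and turns products on faces into sums.

Let $\Bbbk$ be $\Q$ or $\C$. Let $\Omega^*_m$ denote the rational polynomial forms on $\Delta^m$ in the first case, and the smooth complex forms in the second.

\begin{defin}
An \emph{additive cochain} is a homomorphism of simplicial monoids $\fa:\cF\to(\Omega^*_\bullet,+)$. We write $H^*_{\rm add}(\cX;\Bbbk)$ for the cohomology of the complex of additive cochains.
\end{defin}

A collection of smooth forms $a_\alpha$ with $a_\alpha|_F=\sum_{i\in S_F}\mathrm{pr}_i^*a_{\alpha_i}$ defines an additive cochain by pullback. For flow simplices, these collections are the additively coherent cochains of \cite{BP}.

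\begin{lem}\label{lem:derham}
Integration gives an isomorphism $H^m_{\rm add}(\cX;\Bbbk)\cong\mathrm{Hom}(\pi_m\cF^{\rm gp},\Bbbk)$.
\end{lem}

\begin{proof}
Integration over faces maps $\Omega^*_\bullet$ to the normalized cochains $N^*(\Delta^\bullet;\Bbbk)$. By Dupont's theorem \cite{Dup}, this is a chain homotopy equivalence, with an inverse and a homotopy which are linear, commute with simplicial operators, and preserve rational polynomial forms. It therefore remains an equivalence after applying $\mathrm{Hom}(\cF,-)$. The complex $\mathrm{Hom}(\cF,N^*(\Delta^\bullet;\Bbbk))$ is the dual of the normalized complex of $\cF^{\rm gp}$, whose homology is $\pi_*\cF^{\rm gp}$.
\end{proof}

In particular $H^*_{\rm add}(\cX;\Q)$ injects into $H^*_{\rm add}(\cX;\C)$. Classes in the image are called \emph{rational}.

\subsection{Test families}

\begin{defin}
A \emph{test family} is a finite semi-simplicial set $B$ together with a finite family $P_\tau=(\sigma_i)_{i\in S_\tau}$ of prime $m$-simplices for each $m$-simplex $\tau$. For each face inclusion $\tau'\to\tau$, we are given a bijection of $P_{\tau'}$ with the family of prime factors of the restrictions of the $\sigma_i$. These bijections are compatible with composition.
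\end{defin}

We also write $B$ for the realization. An additive cocycle $\fa$ gives a closed piecewise smooth form $\fa_B$ on $B$, equal to $\sum_{i\in S_\tau}\fa(\sigma_i)$ on $\tau$.

\begin{prop}\label{prop:detect}
If $\fa_B$ is exact for every test family, then $\fa$ has an additive primitive. If every $\fa_B$ has rational periods, then the class of $\fa$ is rational.
\end{prop}

\begin{proof}
Let $\cG_m$ be the groupoid of finite families of prime $m$-simplices and bijections of families. Restriction followed by prime factorization makes $m\mapsto\cG_m$ a pseudofunctor, which we replace by an equivalent simplicial groupoid. Let $|\cG|$ be the diagonal of its nerve. We have $\pi_0\cG_m=\cF_m$, and all automorphism groups are finite. Hence the nerve of $\cG_m$ maps to the set $\cF_m$ by a rational homology isomorphism. It follows that $|\cG|\to\cF$ is a rational homology isomorphism too.

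Represent a class in $\pi_m\cF^{\rm gp}$ by an element $c$ all of whose faces vanish, and write $c=c^+-c^-$ with $c^\pm\in\cF_m$. Then $c^+$ and $c^-$ have the same faces. So $[c^+]-[c^-]$ is a cycle in the chain complex of the simplicial set $\cF$, and the integral of $\fa$ over it is $\int_{\Delta^m}\fa(c)$.

This cycle is homologous to the image of a rational cycle $z$ in $|\cG|$. The cycle $z$ lies in a finite semi-simplicial subset $B$. A simplex of $B$ is a string of isomorphisms of families, and taking the first family in each string makes $B$ a test family. Thus
\[
\int_{\Delta^m}\fa(c)=\int_z\fa_B,
\]
and both statements follow from Lemma \ref{lem:derham}.
\end{proof}

\subsection{Chern characters}
We present virtual bundles using stabilization data, as in \cite[Section 2.3]{BP}.

\begin{defin}
A \emph{coherent virtual bundle} $I$ consists of pairs of complex vector bundles $I_\alpha=(K_\alpha,\C^{r_\alpha})$ over the members, with associative decompositions
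\[
K_\alpha|_F\cong W_F\oplus\bigoplus_{i\in S_F}K_{\alpha_i},\qquad \C^{r_\alpha}=W_F\oplus\bigoplus_{i\in S_F}\C^{r_{\alpha_i}},
\]
the second being a decomposition into coordinate subspaces. A \emph{connection} on $I$ consists of connections on all $K_\alpha$ and $\C^{r_\alpha}$ which are direct sums on each face and agree on the two copies of $W_F$.
\end{defin}

Connections exist by induction on dimension, using trivial connections on the trivial bundles. The Chern--Weil forms $\ch(K_\alpha)-\ch(\C^{r_\alpha})$ define an additive cocycle $\ch(I)$. Its class is independent of the connection, because Chern--Simons forms are also additive.

On a simplex $\tau$ of a test family we get a pair $(K_\tau,\C^{r_\tau})=\bigoplus_i\sigma_i^*I_{\alpha_i}$. These pairs match along faces only up to stabilization. To glue them, let $\widetilde B$ be the homotopy colimit of the simplices of $B$. It has a prism $\Delta^{\tau_0}\times\Delta^l$ for each chain of proper face inclusions $\tau_0\to\cdots\to\tau_l$. The projection $q:\widetilde B\to B$ is a homotopy equivalence.

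\begin{lem}\label{lem:global}
For large $N$, there are splittings $\C^N=\C^{r_{\tau_0}}\oplus W$ over the prisms such that the bundles $K_{\tau_0}\oplus W$ glue to a bundle $K'$ on $\widetilde B$, and $q^*\ch(I)_B$ represents $\ch(K')-N$. Consequently the class of $\ch(I)$ is rational.
\end{lem}

\begin{proof}
On each prism we choose a smooth family of isometric embeddings $j:\C^{r_{\tau_0}}\to\C^N$ and a connection on the orthogonal complement $W$. We do so by induction on $l$.

The choices are prescribed on $\Delta^{\tau_0}\times\partial\Delta^l$ by shorter chains. The face which omits $\tau_0$ lies in a prism over $\tau_1$. There we restrict $j$ to $\C^{r_{\tau_0}}\subset\C^{r_{\tau_1}}$, and add the remaining coordinates, with their given connection, to $W$. The choices extend over the prism because Stiefel manifolds are highly connected for large $N$, and connections form an affine space.

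By construction, $K_{\tau_0}\oplus W$ and $\C^{r_{\tau_0}}\oplus W$ glue, with their connections, to bundles $K'$ and $\C^N$. The contribution of $W$ cancels in the difference of their Chern forms, leaving $q^*\ch(I)_B$. Rationality follows from Proposition \ref{prop:detect}.
\end{proof}

\section{Universal curves on gluing systems}\label{sec:curves}

\subsection{Universal curves}
Let $S^1=\R/\Z$. A \emph{curve} is a punctured Riemann sphere with a cylindrical end at each puncture. One end is negative (the output), and the others are positive (the inputs).

\begin{defin}
A \emph{universal curve} over $\cX$ consists of compatible collars and a smooth family of curves over the interior of each member. On the collar of a face, the family is identified with the result of gluing the families of the factors along a tree, with neck lengths tending to infinity at the face. These identifications are associative.
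\end{defin}

For cylinders over flow simplices, this is the definition in \cite[Section 3.1]{BP}. We extend each family to $\pi:\cC_\alpha\to X_\alpha$ by taking the fibre at a boundary point to be the \emph{disjoint union} of the curves of its factors. A compact subset of this fibre embeds in all nearby glued curves. These embeddings make $\cC_\alpha$ a non-compact manifold with corners and $\pi$ a submersion. Outside a compact subset, $\cC_\alpha$ consists of ends and necks.

A form, bundle or connection on the spaces $\cC_\alpha$ is \emph{coherent} if, over each face, it is pulled back from the factors. Fibre integration $\pi_!$ takes coherent forms with compact support to additive cochains. We fix a coherent connection on $T^v$; one exists by induction on dimension.

\subsection{Cauchy--Riemann operators}
Fix $0<\varepsilon<2\pi$. Let $E$ be a complex vector bundle on a family of curves, trivialized outside a compact set. By a \emph{Cauchy--Riemann operator} on $E$ we mean a family of complex-linear Cauchy--Riemann operators which equals $\partial_s+i\partial_t+\varepsilon$ outside a compact set. It acts from $W^{1,2}$ to $L^2$ on each fibre. Such operators form a convex set.

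Fix a coherent Cauchy--Riemann operator $D_0$ on the trivial line bundle. The term $\varepsilon$ makes solutions extend holomorphically over the inputs and vanish at the output. So on each curve $D_0$ computes the cohomology of a line bundle of degree $-1$ on $\C P^1$. Hence $D_0$ is invertible.

\begin{defin}
A \emph{Cauchy--Riemann datum} consists of a bundle $E_\alpha\to\cC_\alpha$ with a connection and a Cauchy--Riemann operator $D_\alpha$, for each $\alpha$. Outside a compact set, $E_\alpha$ is identified with $\C^{\nu_\alpha}$ and the connection is trivial. The data are coherent up to adding coordinate summands $\C$, which carry the trivial connection and the operator $D_0$.
\end{defin}

We use the linear gluing theorem \cite{FH}, \cite[Section 3.4]{PS1} in the following form. Let $f$ be a family of linear maps from $\C^r$ to $E$-valued $(0,1)$-forms, with compact support. If $D+f$ is surjective on one fibre, possibly a broken one, then it is surjective on nearby fibres. Moreover, the kernels form a vector bundle for the topology of smooth convergence on compact sets.

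Suppose we are given such maps $f_\alpha$, with $D_\alpha+f_\alpha$ everywhere surjective and $f_\alpha|_F=0\oplus\bigoplus_if_{\alpha_i}$. An \emph{index bundle} is a coherent virtual bundle which is continuously and coherently isomorphic to
\[
\big(\ker(D_\alpha+f_\alpha),\ \C^{r_\alpha}\big).
\]
The index bundles of \cite[Section 3.4]{BP} are of this kind. They are assembled using linear gluing isomorphisms, which tend to the identity on compact sets as the necks grow.

\subsection{An index theorem}
Over a test family, the spaces $\coprod_{i\in S_\tau}\sigma_i^*\cC_{\alpha_i}$ glue to a locally compact space over the base. In this subsection $\pi:\cC\to Z$ denotes its pullback to any compact metrizable space $Z$ mapping to the base. Locally on $\cC$, the map $\pi$ is a projection with fibre a disc. It therefore has a fibre integration map
\[
\pi_!:H^*_c(\cC;\Q)\to H^{*-2}(Z;\Q)
\]
in \v Cech cohomology, which commutes with base change and satisfies the projection formula.

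Each class $\xi\in K_c(\cC)$ has the form $[E]-[\C^N]$, where $E$ is fibrewise smooth and trivialized outside a compact set. Choose a Cauchy--Riemann operator $D$ on $E$. By linear gluing and compactness of $Z$, there is an $f$ making $D+f$ surjective everywhere. Put
\[
\ind\xi=[\ker(D+f)]-[\C^r]\in K(Z).
\]
As usual, this is independent of $f$, homotopy invariant, and additive in $E$. It vanishes for trivial $E$ because $D_0$ is invertible. So $\ind$ is a well-defined homomorphism. It commutes with base change. It is also $K(Z)$-linear, as one sees by tensoring $D$ with a bundle from $Z$.

The next result is a version of the index theorem for submersions; compare \cite{CS}. Since the topology of our fibres varies, we give a proof. It follows the axiomatic method of Atiyah \cite{Ati}.

\begin{prop}\label{prop:index}
For every $\xi\in K_c(\cC)$, we have $\ch(\ind\xi)=\pi_!\big(\ch(\xi)\Td(T^v)\big)$.
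\end{prop}

\begin{proof}
Let $\Psi(\xi)$ be the difference of the two sides. Then $\Psi$ commutes with base change, and $\Psi(\pi^*V\cdot\xi)=\ch(V)\Psi(\xi)$ for $V\in K(Z)$.

\emph{Step 1: a global section.} Let $p:Z\to\cC$ be a section, and let
\[
\lambda_p=[\mathcal O(p)]-[\mathcal O]\in K_c(\cC).
\]
This is a $K$-theory Thom class for a disc bundle around $p$. The operator $D_0$ extends to $\mathcal O(p)$. On the component containing $p$, it computes the cohomology of a line bundle of degree $0$. So it is surjective with one-dimensional kernel, and evaluation at $p$ identifies the kernel with $p^*\mathcal O(p)=p^*T^v$. Let $x=c_1(p^*T^v)$, and let $\Theta$ be the cohomological Thom class of $p$. Since $\pi_!(\Theta y)=p^*y$ and $p^*\Theta=x$,
\[
\pi_!\big((e^\Theta-1)\Td(T^v)\big)=\frac{e^x-1}{x}\cdot\frac{x}{1-e^{-x}}=e^x.
\]
Hence $\Psi(\lambda_p)=0$.

\emph{Step 2: a local section.} Let $U\subset Z$ be open, let $p$ be a section over $\overline U$, and let $\eta\in K_c(U)$. We show that $\Psi(\xi)=0$ when $\xi$ is the extension by zero of $\pi^*\eta\cdot\lambda_p$.

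Let $Y$ consist of two copies of $Z$ glued along $Z\setminus U$, and let $Y_0\subset Y$ be the union of the two copies of $\overline U$. Pull $\cC$ back to $Y$, and let $\widetilde\xi$ be the class $\xi$ placed over the first copy of $U$. The class $\Psi(\widetilde\xi)$ vanishes on the second copy of $Z$, which is a retract of $Y$. So it lies in the summand $H^*_c(U)\subset H^*(Y)$. This summand injects into $H^*(Y_0)$, because the second copy of $\overline U$ is a retract of $Y_0$. Over $Y_0$ the section $p$ is globally defined, so $\Psi(\widetilde\xi)|_{Y_0}=0$ by Step 1 and linearity. Thus $\Psi(\widetilde\xi)=0$. Restricting to the first copy of $Z$ gives $\Psi(\xi)=0$.

\emph{Step 3: the general case.} Represent $\xi$ by a complex which is exact outside a compact set $L\subset\cC$. Using charts and cutoff functions, choose a fibrewise smooth map $e:\cC\to\R^{2m}$ which is a fibrewise embedding near $L$. Fibrewise nearest-point projection gives a relatively compact open neighbourhood $U$ of $(\pi,e)(L)$ in $Z\times\R^{2m}$, and a map $p:\overline U\to\cC$ over $Z$, with
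\[
p\big(\pi(c),e(c)\big)=c\qquad\text{for }c\in L.
\]
Regard $p$ as a section over $\overline U$ of the family $\cC\times S^{2m}\to Z\times S^{2m}$. Let $\mathcal N\to U$ be a small open disc bundle around it.

Let $\beta\in K_c(\R^{2m})$ be the Bott class, represented by a complex which is exact away from the origin. Translating by $e$ is a compactly supported homotopy of the complex representing $\xi\boxtimes\beta$. After this translation, the complex is exact outside the graph of $e|_L$, which lies in $\mathcal N$. By the Thom isomorphism for $\mathcal N\to U$, we get $\xi\boxtimes\beta=\pi^*\eta\cdot\lambda_p$ for some $\eta\in K_c(U)$. Step 2 gives
\[
0=\Psi(\xi\boxtimes\beta)=\Psi(\xi)\times\ch(\beta),
\]
and so $\Psi(\xi)=0$.
\end{proof}

\section{Homotopy coherent Grothendieck--Riemann--Roch}

\subsection{The additive primitive}

\begin{proof}[Proof of Theorem \ref{thm:tech}]
Rationality is Lemma \ref{lem:global}. By Proposition \ref{prop:detect}, it remains to compare the two cohomology classes on a test family $B$. We may pull back to $\widetilde B$.

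First we glue the bundles $E_\alpha$. On each prism, and for each $i\in S_{\tau_0}$, choose a splitting $\C^{N'}=\C^{\nu_{\alpha_i}}\oplus W_i$ and a connection on $W_i$. We do this by the induction in Lemma \ref{lem:global}: when a component breaks, each piece inherits the restriction of its embedding. The bundles $E_{\alpha_i}\oplus\pi^*W_i$ glue to a bundle $E'$ on the curve over $\widetilde B$, which equals $\C^{N'}$ outside a compact set. The direct sum connections on $E'$ and $\C^{N'}$ also agree outside a compact set. The $W_i$ cancel in the difference of their Chern forms. Hence the form $\ch(E)-\rk E$ represents $\ch(\xi)$ in compactly supported cohomology, where $\xi=[E']-[\C^{N'}]$.

The operators $D_{\alpha_i}\oplus(D_0\otimes1_{W_i})$ glue to a Cauchy--Riemann operator $D'$ on $E'$. With the splittings of Lemma \ref{lem:global}, define $f'$ on $\C^N=\C^{r_{\tau_0}}\oplus W$ to be $\bigoplus_if_{\alpha_i}$ on the first summand and zero on the second. These maps glue as well. Since $D_0$ is invertible, $D'+f'$ is surjective and its kernel is $K'$. So $\ind\xi=[K']-N$, and $q^*\ch(I)_B$ represents $\ch(\ind\xi)$. Now apply Proposition \ref{prop:index}.
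\end{proof}

\begin{rem}\label{rem:rational}
Let $L$ be any coherent line bundle with connection on $\cC$. The construction of $\xi$ shows that $\pi_!(\ch_k(E)\,c_1(L)^j)$ has rational periods on every test family, for $k\geq1$ and $j\geq0$. By Proposition \ref{prop:detect}, its class is rational.
\end{rem}

\subsection{Twisted complexes}
A \emph{complex orientation} of a flow simplex consists of virtual vector spaces $V_x$, a coherent virtual bundle $I$, and compatible stable isomorphisms
\[
T\bX_{xy}+V_y+\R\cong I+\R^{j'-j}+V_x,\qquad x\in\mathcal P_j,\ y\in\mathcal P_{j'}.
\]
We allow $I$ to have any rank. Let $\fo_x$ be the orientation line of $V_x$, placed in degree $\dim V_x$. Moduli spaces defining operations with several inputs are complex-oriented in the same way. Let $\cX$ be a gluing system made of such spaces, and orient each member.

Following Barraud and Cornea \cite{BC}, a \emph{system of fundamental chains} consists of smooth rational chains $\mu_\alpha$ representing $[X_\alpha,\partial X_\alpha]$ such that
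\begin{equation}\label{eq:boundary}
\partial\mu_\alpha=\sum_{\operatorname{codim}F=1}\pm\prod_{i\in S_F}\mu_{\alpha_i}.
\end{equation}
Here the product is the shuffle product, and the sign compares the boundary and product orientations. Such chains exist by induction on dimension. Indeed, the right side is a cycle representing $[\partial X_\alpha]$, so it bounds in $X_\alpha$, and when $\partial X_\alpha\neq\emptyset$ any bounding chain is fundamental.

Let $A$ be $\Lambda\otimes\Bbbk$, or its tensor product with the polynomial forms $\Bbbk[w,dw]$ on an interval. A \emph{twist} is an additive cocycle $\fa=\sum_{k\geq1}b_k\fa_k$ of total degree zero, where $\fa_k$ has coefficients in $\Bbbk$ or in $\Bbbk[w,dw]$ respectively. Define
\[
\Phi_\fa:C_*(\cF)\to A,\qquad \Phi_\fa(c)=\int_{\Delta^m}\exp\fa(c)\quad(c\in\cF_m).
\]
The exponential is a finite sum for degree reasons. The map $\Phi_\fa$ is a chain map by Stokes' theorem. It is multiplicative for the shuffle product, by additivity of $\fa$ and Fubini's theorem.

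For a flow category $\bX$ in the system, put
\[
C(\bX,\fa)=\bigoplus_xA\otimes\fo_x.
\]
Each member $X_\alpha$ contributes a term to the differential, or to the operation to which it belongs. This term is the map of orientation lines given by the orientation of $X_\alpha$, multiplied by
\begin{equation}\label{eq:weight}
u^{-\rk I_\alpha}\,\Phi_\fa(\mu_\alpha).
\end{equation}
We use the Koszul sign rule, as for any Floer complex with DG coefficients \cite{BDHO}. Applying $\Phi_\fa$ to \eqref{eq:boundary} gives the usual identities between the operations. In particular, the differential $\delta$ squares to zero, and a flow simplex gives a simplex of the DG nerve.

If $\fa$ consists of smooth forms, then $\Phi_\fa(\mu_\alpha)=\int_{X_\alpha}e^\fa$, and we recover the complexes of \cite[Section 4.2]{BP}. If $I$ has rank zero throughout, the variable $u$ may be omitted, here and in everything that follows.

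\begin{lem}\label{lem:zigzag}
Let $\fa$ and $\fa'$ be twists over $\Lambda\otimes\Bbbk$ with $\fa'-\fa=d\eta$, where $\eta=\sum b_k\eta_k$ is additive. For each flow category $\bX$ in the system, there are $\Lambda$-linear quasi-isomorphisms
\[
C(\bX,\fa)\longleftarrow\widetilde C(\bX)\longrightarrow C(\bX,\fa'),
\]
which depend only on the restrictions of $\fa$ and $\eta$ to $\bX$. All operations are defined on $\widetilde C$, satisfy the same identities there, and commute strictly with these maps. Two systems of fundamental chains are related by a zig-zag with the same compatibility.
\end{lem}

\begin{proof}
Take $\widetilde C(\bX)=C(\bX,\fa+d(w\eta))$, and let the maps be evaluation at $w=0$ and $w=1$. They commute with all operations by \eqref{eq:weight}. Each complex is the filtered union of subcomplexes with finitely many generators. Filter such a subcomplex by the partial order on objects. On the associated graded, the maps are sums of copies of the evaluation $\Lambda\otimes\Bbbk[w,dw]\to\Lambda\otimes\Bbbk$. So they are quasi-isomorphisms.

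Two systems $\mu,\mu'$ are the endpoints of a solution of \eqref{eq:boundary} with coefficients in $\Q[w,dw]$, by induction on $d=\dim X_\alpha$. The obstruction lies in $H_d(X_\alpha;\Q)$. This group vanishes unless $X_\alpha$ is closed, and then the obstruction is $[\mu_\alpha]-[\mu'_\alpha]=0$. The same evaluation maps finish the proof.
\end{proof}

\subsection{The two functors}
We use the following theorem of Tanaka \cite[Theorems 1.1 and 1.4]{Tan}. For a quasi-category $\mathcal D$, let $\mathcal D_+$ be the simplicial set freely generated by its underlying semi-simplicial set. Then $\mathcal D_+\to\mathcal D$ is a localization at the identity edges of $\mathcal D$. Thus a semi-simplicial map which sends identities to equivalences determines a functor, and restriction of functors to $\mathcal D_+$ is fully faithful.

\begin{proof}[Proof of Corollary \ref{cor:conj}]
Let $\cX$ be the gluing system of all GRR flow simplices. The choices made in \cite{BP} are compatible with face maps, so they give a universal curve and a bundle $E$ with connection over $\cX$. The functor $\ind$ equips a simplex with the index bundle $I$ of a complex-linear operator on the sum of $E$ and a trivial bundle \cite[Sections 3.5 and 3.6]{BP}. Such an operator is made Fredholm by a small weight $\pm\varepsilon$. Either sign is covered by our conventions, since we may exchange the two ends of a cylinder.

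The two functors are determined by the semi-simplicial maps $C(-,\fa)$ for the twists
\[
\sum_{k\geq1}b_k\,\ch_k(I)\qquad\text{and}\qquad\sum_{k\geq1}b_k\,\pi_!\ch_{k+1}(E).
\]
The vector field $\partial_s$ trivializes $T^v$ coherently, so we may take $\Td(T^v)=1$. By Theorem \ref{thm:tech}, the twists differ by the differential of a single additive cochain on all of $\cX$.

Lemma \ref{lem:zigzag} now gives a semi-simplicial map from $\mathrm{Flow}^{\rm GRR}$ to the DG nerve of the DG category of strict diagrams $C_0\leftarrow\widetilde C\to C_1$. On every vertex both arrows are quasi-isomorphisms of semi-free modules, hence homotopy equivalences. This is a zig-zag of natural equivalences between the restrictions of the two functors to $\mathrm{Flow}^{\rm GRR}_+$. Tanaka's theorem completes the proof.
\end{proof}

\subsection{Rationalization of a flow category}\label{sec:rational}
Consider the system of all complex-oriented flow simplices. By Lemma \ref{lem:global}, we may choose a rational twist $\fc$ cohomologous to $\sum b_k\ch_k(I)$. As in \cite[Section 4.3]{BP}, the map $C(-,\fc)$ sends a diagonal bimodule to a unitriangular matrix, so it defines a functor.

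The morphism spaces of the mapping cone of a bimodule are those of the bimodule, its source and its target. So, by Lemma \ref{lem:zigzag}, the functor takes mapping cones to mapping cones. It also takes disjoint unions to direct sums. The induced map
\begin{equation}\label{eq:pi}
\pi_*\bX\otimes\Q\longrightarrow H_*C(\bX,\fc)
\end{equation}
is \eqref{eq:numbers} when $\bX$ has one object. It is therefore an isomorphism for all $\bX$, by induction on the number of objects and passage to colimits.

This does not yet identify the module structure, since a priori $C(-,\fc)$ could induce a different $A_\infty$-equivalence $\MUP\otimes\Q\simeq\Lambda$. To exclude this we use the following results of \cite{HO}.
\begin{enumerate}
\item[(a)] For each $\infty$-category $\mathcal D$ over $U/O\simeq B(\Z\times BO)$, the $\infty$-category of $\mathcal D$-structured flow categories is equivalent to that of modules over the spectral category of Thom spectra of the mapping spaces of $\mathcal D$. The equivalence is natural in $\mathcal D$. One-object flow categories correspond to free modules, and closed manifolds, viewed as bimodules, to their Pontryagin--Thom classes.
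\item[(b)] Cofibres are mapping cones, and a flow category is the filtered colimit of its finite subcategories.
\item[(c)] Each flow category is tautologically structured by its own underlying topological category.
\end{enumerate}
Taking $\mathcal D=B(\Z\times BU)$ in (a) defines the $\MUP$-module $|\bX|$ of a complex-oriented flow category.

\begin{prop}\label{prop:module}
There is an equivalence of $\Lambda$-modules $|\bX|\otimes\Q\simeq C(\bX,\fc)$. If $I$ has rank zero, the same holds over $\MU$ and $\Q[\ub]$.
\end{prop}

\begin{proof}
Let $\cT$ be the spectral category with morphism spectra $\bX_{xy}^{-I}$ and with identities adjoined. Let $P$ be the $\cT$-module given by (a) and (c). By naturality, $|\bX|\simeq P\otimes_\cT\MUP$. The Thom isomorphism identifies $\cT\otimes\Q$ with the DG category in which a component $X_\alpha\subset\bX_{xy}$ contributes $u^{-\rk I_\alpha}C_*(X_\alpha;\Q)$. We identify first the functor $\cT\otimes\Q\to\Lambda$ and then $P\otimes\Q$.

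\emph{Step 1: the functor is $\Phi_\fc$.} Compare the $E_\infty$-orientation $\MUP\to\Lambda$ with the one obtained from it by setting all $b_k=0$; the latter gives the Thom isomorphism just used. Their ratio is an infinite loop map $\Z\times BU\to SL_1\Lambda$. By \eqref{eq:numbers}, the ratio of the two Thom classes of $-I$ is $\exp(\sum b_k\ch_k(I))$.

Let $\cG$ and $\cF$ be associated with the gluing system of $\bX$, as in Proposition \ref{prop:detect}. Disjoint union makes $|\cG|$ an $E_\infty$-space, and prime factorization takes composition in $\bX$ to disjoint union. The direct sums $\bigoplus_i\sigma_i^*I_{\alpha_i}$ define an $E_\infty$-map $|\cG|\to\Z\times BU$ extending the complex orientation. So our functor is the linearization of the restriction to $\bX$ of an $E_\infty$-map
\[
|\cG|\to\Z\times BU\to SL_1\Lambda.
\]
The map of commutative DG algebras $\Phi_\fc$ gives a second $E_\infty$-map $|\cG|\to\cF\to SL_1\Lambda$. By Lemma \ref{lem:global}, the two maps define the same cohomology class on each finite subcomplex.

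Both are maps of spectra from the group completion of $|\cG|$ to a rational spectrum, so they are determined by their effect on rational homotopy groups. The map $\widetilde H_*(|\cG|;\Q)\to\pi_*|\cG|^{\rm gp}\otimes\Q$ is surjective, by the group completion theorem. Hence the two maps are homotopic as $E_\infty$-maps, which proves Step 1.

\emph{Step 2: the module is given by fundamental chains.} By (a) and (b), $P$ is built by attaching one free cell for each object. So $P\otimes\Q$ is a semi-free DG module with one generator for each object. Its differential has coefficients $u^{-\rk I_\alpha}m_\alpha$, where $m_\alpha$ is a rational chain on $X_\alpha$. The degree of $m_\alpha$ must be $\dim X_\alpha$, and the equation $\delta^2=0$ is \eqref{eq:boundary}. We claim that each $m_\alpha$ is a fundamental chain.

Suppose first that $Y=X_\alpha\subset\bX_{xy}$ is closed. By (b) and naturality, we may pass to the subquotient on the objects lying between $x$ and $y$. The bimodule attaching $x$ is then the disjoint union of $Y$ and a second bimodule, which is structured by the topological category with the component $Y$ deleted. By naturality, the second bimodule contributes nothing to $H_*(Y)$. By (a), the first contributes $[Y]$. So $m_\alpha$ is fundamental.

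If $X_\alpha$ has boundary, then by induction on dimension \eqref{eq:boundary} shows that $\partial m_\alpha$ represents $[\partial X_\alpha]$. So $m_\alpha$ is fundamental in this case too.

By the two steps, $P\otimes_\cT\Lambda$ is the complex $C(\bX,\fc)$ formed with the chains $m_\alpha$. Lemma \ref{lem:zigzag} removes the dependence on this choice. For the last statement, replace $\Z\times BU$ by $BU$ throughout.
\end{proof}

\section{Bulk-deformations of symplectic cohomology}

\subsection{Floer homotopy on Liouville manifolds}\label{sec:floer}
Fix regular Floer data $(H_\ell,J_\ell)$, linear at infinity with slopes tending to infinity. Trivialize $x^*TM$ for each orbit $x$. Let $\cX_M$ consist of the components of the compactified moduli spaces of Floer trajectories and continuation cylinders. For Theorem \ref{thm:main}(3), we also include the moduli spaces defining the product and the BV operator. The Floer spectrum and its operations are defined from the following data.
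\begin{enumerate}
\item[(F1)] Smooth structures making $\cX_M$ a gluing system, over which the domains form a universal curve. After the usual homotopy, the evaluation maps $\mathrm{ev}:\cC_\alpha\to M$ are coherent and equal the asymptotic orbits on ends and necks.
\item[(F2)] The complex orientation obtained by deforming the linearized operators to complex-linear ones. Its virtual bundle $I$ is an index bundle of a Cauchy--Riemann datum on $E=\mathrm{ev}^*TM$.
\end{enumerate}
For such constructions see \cite[Sections 6 and 7]{Lar}, \cite{PS1,PS2} and \cite[Section 6.1]{BP}. In \cite{BP}, the bundle $E$ is enlarged by a trivial bundle and by a bundle pulled back along $\R\times S^1\to\R$. Both carry invertible Cauchy--Riemann operators, so $I$ is unchanged.

The rank of $I$ is the relative Chern number $\pi_!\ch_1(E)$. If $M$ is graded, we choose the trivializations as in \cite[Section 5.2]{BP}, and the rank vanishes on trajectories and continuation cylinders. If $c_1(M)=0$, we choose them using a trivialization of $\det TM$, and the rank vanishes on all members.

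Let $\bF_\ell$ be the flow category of $(H_\ell,J_\ell)$. The Floer spectrum is the colimit of the modules $|\bF_\ell|$ along the continuation maps.

Represent $\fU$ by Chern--Weil forms. Then $\mathrm{ev}^*\fU$ has compact support, and $\pi_!\mathrm{ev}^*\fU$ is a twist. Expanding its exponential gives
\[
\int_{X_\alpha}\exp(\pi_!\mathrm{ev}^*\fU)=\sum_{m\geq0}\frac1{m!}\int_{\cC_\alpha^m}\mathrm{ev}_1^*\fU\cdots\mathrm{ev}_m^*\fU,
\]
where the fibre power $\cC_\alpha^m$ is the space of solutions with $m$ marked points. So the twisted operations are the bulk-deformed ones, in the de Rham model of \cite[Section 6.2]{BP}.

Using the connection in (F2), which is trivial on the ends and necks, put
\[
\fa=\sum_{k\geq1}b_k\,\pi_!\ch_{k+1}(E).
\]
The Chern--Simons forms comparing this connection with the one pulled back from $M$ have degrees $2k+1\geq3$. On ends and necks they are pulled back from $S^1$, so they vanish there. Their fibre integrals show that $\fa$ is cohomologous to $\pi_!\mathrm{ev}^*\fU$.

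By Remark \ref{rem:rational}, this class contains a rational twist $\fa'$. We define $SC^{-*}_\fU(M;\Lambda)$ to be the mapping telescope of the complexes $C(\bF_\ell,\fa')$. By Lemmas \ref{lem:derham} and \ref{lem:zigzag}, it is independent of $\fa'$, together with its operations, and its complexification is equivalent to the de Rham model.

\begin{rem}\label{rem:morse}
For graded $M$, the de Rham and Morse models of the bulk-deformation are joined in \cite[Sections 6.3 and 6.4]{BP} by a zig-zag of quasi-isomorphisms commuting with continuation maps. This zig-zag is linear over a commutative DG algebra with polynomial cohomology. Choosing cocycles for the polynomial generators makes it linear over the bulk variables. So Theorem \ref{thm:main}(2), after complexification, also holds for the Morse model.
\end{rem}

\subsection{The equivalence of modules}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
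The Floer spectrum is represented by the mapping telescope of the $\bF_\ell$, which is the mapping cone of a bimodule between disjoint unions. By Proposition \ref{prop:module} and the discussion before it, its rationalization is the telescope of the complexes $C(\bF_\ell,\fc)$.

On trajectories and continuation cylinders, $\partial_s$ trivializes $T^v$. So Theorem \ref{thm:tech} shows that $\fc$ and $\fa'$ are cohomologous over $\C$, and hence over $\Q$. Lemma \ref{lem:zigzag} gives quasi-isomorphisms which commute strictly with all the continuation maps. They induce quasi-isomorphisms of telescopes. This proves (1). In the graded case $I$ has rank zero, so omitting $u$ proves (2).
\end{proof}

\subsection{The product and the BV operator}
Call a curve \emph{planar} if it is the complement of finitely many points in $\C$, with the output at $\infty$, and each end has the form
\[
z=z_j+\rho_je^{-2\pi(s+it)},\qquad\rho_j>0.
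\]
Trajectories and continuation cylinders have planar domains, and we use a planar pair of pants. Gluing planar curves changes coordinates by maps $z\mapsto\rho z+c$ with $\rho>0$. So the direction $v$ of $\partial_z$ is a coherent trivialization of the unit circle bundle of $T^v$ over these members, which we call planar.

The remaining members define the BV operator. Their domains are cylinders whose input end is rotated by an angle $\theta:X_\alpha\to S^1$. On a cylinder which breaks off at the input, the intrinsic trivialization is $e^{-2\pi i\theta}v$. Choose functions $\chi$ on the curves over the BV members, by induction on dimension, as follows. Over a face, $\chi$ is pulled back from the BV factor on the principal component. It equals $1$ on cylinders breaking off at the input, and $0$ on those breaking off at the output.

We obtain a coherent connection on $T^v$ by setting $\nabla v=0$ on planar members and $\nabla v=2\pi i\chi\,d\theta\otimes v$ on BV members. Its Chern form $\kappa$ is zero on the former and $-d\chi\wedge d\theta$ on the latter. Thus $\kappa^2=0$ and $\Td(T^v)=1+\kappa/2$. Theorem \ref{thm:tech} gives
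\begin{equation}\label{eq:anomaly}
[\fc]=[\fa+\fe],\qquad\text{where}\quad\fe=\tfrac12\pi_!(\gamma\kappa),\quad\gamma=\sum_{k\geq1}b_k\,\ch_k(E).
\end{equation}
The term $\fe$ vanishes on planar members. It therefore affects only the BV operator, which we denote by $\Delta_\fa$ or $\Delta_{\fa+\fe}$ according to the twist.

\begin{lem}\label{lem:bv}
The operators $\Delta_\fa$ and $\Delta_{\fa+\fe}$ agree on homology.
\end{lem}

\begin{proof}
On BV members put $g=\pi_!(\chi\gamma)$, so that $e^{\fa+\fe}=e^\fa(1-\frac12dg\wedge d\theta)$. In the following definitions every integral is weighted by $u^{-\rk I}$. Let $h$ and $c$ be the operators obtained by integrating $e^\fa g\,d\theta$ and $e^\fa d\theta$ over the BV moduli spaces. Let $\delta_\gamma$ be obtained by integrating $e^\fa\pi_!\gamma$ over the spaces of trajectories.

By Stokes' theorem, $c$ commutes with $\delta$ up to sign. On a face where a cylinder breaks off at the output, $g$ is pulled back from the BV factor. When a cylinder breaks off at the input, $g$ has the additional term $\pi_!\gamma$ from that cylinder. So Stokes' theorem for $e^\fa g\,d\theta$ gives
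\begin{equation}\label{eq:bv}
2(\Delta_{\fa+\fe}-\Delta_\fa)=\pm\delta h\pm h\delta\pm c\,\delta_\gamma,
\end{equation}
with signs depending only on the parity of the input.

Consider the derivation
\[
\vartheta=-b_1u\frac{\partial}{\partial u}+\sum_{k\geq2}b_k\frac{\partial}{\partial b_{k-1}}
\]
of $\Lambda$, acting on the coefficients of the Floer complex. Since $\rk I=\pi_!\ch_1(E)$, we have
\[
\vartheta\big(u^{-\rk I}e^\fa\big)=u^{-\rk I}e^\fa\,\pi_!\gamma.
\]
That is, $\delta_\gamma=\vartheta\delta-\delta\vartheta$. Hence $\delta_\gamma$ takes cycles to boundaries, and so does the right side of \eqref{eq:bv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
A bordism class of $\bF_\ell$ is represented by a complex-oriented flow module. The operations are defined by composing flow modules with the moduli spaces, one input at a time. Each composite comes with a complex-oriented bordism with corners to the union of the products of its constituents. Adjoin $\cX_M$ and these bordisms to the gluing system on which $\fc$ is chosen. Equation \eqref{eq:boundary} for the bordisms then shows that the isomorphism \eqref{eq:pi} carries the product and BV operator to the $\fc$-twisted ones.

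Next we make $\fe$ rational without changing it on planar members. Form a gluing system with two copies of every BV member. Consider the coherent line bundle which is $T^v$ on the first copies and trivial elsewhere. By Remark \ref{rem:rational}, the twist equal to $\fe$ on the first copies and zero elsewhere is a rational twist plus a coboundary. Subtract the pullbacks of this identity along the two inclusions of $\cX_M$. This gives $\fe=\fe'+d\zeta$, where $\fe'$ is rational, and both $\fe'$ and $\zeta$ vanish on planar members.

By \eqref{eq:anomaly}, the twists $\fc$ and $\fa'+\fe'$ are cohomologous over $\Q$. Lemma \ref{lem:zigzag} and \eqref{eq:pi} therefore give isomorphisms
\[
\pi_*\bF_\ell\otimes\Q\cong H_*C(\bF_\ell,\fa').
\]
They commute with continuation maps and products, and carry the BV operator to $\Delta_{\fa'+\fe'}$.

It remains to see that $\Delta_{\fa'+\fe'}=\Delta_{\fa'}$ on homology, which may be checked over $\C$. Write $\fa-\fa'=d\eta$. The primitives $\eta$ and $\eta+\zeta$ agree on each $\bF_\ell$, so they induce the same isomorphism on homology. This isomorphism carries $\Delta_{\fa'}$ to $\Delta_\fa$, and $\Delta_{\fa'+\fe'}$ to $\Delta_{\fa+\fe}$. Now apply Lemma \ref{lem:bv} and take the colimit over $\ell$. If $c_1(M)=0$, all ranks vanish and $u$ may be omitted.
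\end{proof}

\section{Base change}

\begin{proof}[Proof of Corollary \ref{cor:K}]
The $E_\infty$-algebra $\Q[\ub]$ is free, so the map $\Q[\ub]\to\pi_*R\otimes\Q$ is determined up to homotopy by the images of the $b_k$. The genus of $R$ sends $Y$ to $\int_Y\exp(\sum s_k\ch_k(Y))$. Comparing with \eqref{eq:numbers}, we see that $b_k\mapsto s_k$.

The complex $SC^{-*}_\fU(M;\Q[\ub])$ is semi-free, so its derived base change is obtained by substituting $s_k$ for $b_k$. The result is $SC^{-*}_{\fU_R}(M;\pi_*R\otimes\Q)$. The first statement now follows from Theorem \ref{thm:main}(2).

The Todd orientation $\MU\to\KU$ is an $E_\infty$-map \cite{Joa}, and $\KU\otimes\Q\simeq\Q[\beta^{\pm1}]$. Finally,
\[
\log\frac{\beta x}{1-e^{-\beta x}}=\frac{\beta x}{2}-\sum_{j\geq1}\frac{B_{2j}}{2j}\,\frac{(\beta x)^{2j}}{(2j)!},
\]
which gives the formula for $\fU_\KU$.
\end{proof}

\end{document}
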